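# Perfect local monodromy from Sard's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aaltonen and Pankka proved that the local monodromy of a proper branched cover between $n$-manifolds is perfect wherever the image of the branch set has local dimension less than $n-2$. We give a short proof that uses no homology or cohomology. Each element of the local monodromy group is represented by a loop, and one explicit equation defines an orientable surface that bounds this loop and avoids the branch values. As a by-product, we extend their theorem on maps of local multiplicity at most three to local multiplicity at most five.

## 1. Introduction

A *branched cover* is a continuous, open and discrete map $f\colon X\to N$. Its *branch set* $B_f$ is the set of points where $f$ is not a local homeomorphism.

Throughout, $N$ is a connected topological $n$-manifold. The space $X$ is a connected $n$-manifold or, more generally, a *codimension 2 manifold completion* in the sense of [AP]. This is a locally compact, locally connected Hausdorff space containing a dense connected $n$-manifold whose complement does not locally separate it. The definition of local monodromy is recalled in Section 2.

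**Theorem** (Aaltonen–Pankka [AP, Theorems 1 and 5]). *Let $f\colon X\to N$ be a proper branched cover. If the local dimension of $fB_f$ at $y\in fB_f$ is less than $n-2$, then the local monodromy of $f$ at $y$ is a finite perfect group.*

### The known proof

The only proof I know of in the literature is the original one; recent work such as [Z] refers to [AP] for the result. That proof has four stages.

1. Restrict the normalization of $f$ to a normal neighbourhood lying over a closed $n$-cell.
2. Double the source and the target. Check that the result is a normal branched cover of a manifold completion onto $S^n$, with the same deck group.
3. Apply Alexander duality for arbitrary compact sets, and the vanishing of Čech cohomology above the covering dimension. This shows that the complement of the branch values in $S^n$ has $H_1=0$, which settles the abelian case.
4. Localize again and divide by the commutator subgroup. This gives another branched cover, to which the abelian case applies.

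One could avoid the doubling by using duality with compact supports. The main step would then still be a citation of duality and of cohomological dimension theory.

### What is new

The proof below needs none of the four stages. It constructs no auxiliary branched cover and has no separate abelian case. It also proves the main step, instead of citing it, directly from the definition of covering dimension. Its tools are path lifting, a partition of unity, Sard's theorem, and the fact that an orientable surface with one boundary circle expresses that circle as a product of commutators. The whole proof is in Sections 3 and 4.

The idea is as follows. A small perturbation $h$ of the identity pushes the branch values into finitely many $(n-3)$-planes. A generic disc misses these planes, so its pullback under $h$ is a surface missing the branch values.

Section 5 gives an application that I have not found in the literature: in [AP, Theorem 3], "local multiplicity at most three" can be replaced by "at most five".

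The ingredients are classical. The statement of the Lemma in Section 3 is a known consequence of duality and belongs to Alexandroff's homological dimension theory [Al]. Its relevance to monodromy is the insight of [AP]. The map $h$ is the Alexandroff–Kuratowski map to the nerve of a cover, interpolated with the identity. Producing a bounding manifold as a regular preimage is the method of Pontryagin and Thom. The description of stabilizers by local loops is standard covering space theory; compare [A1].

## 2. Definitions and tools

**Local monodromy.** Put $A=fB_f$. This set is closed because $f$ is proper. Over $N\setminus A$ the map $f$ is a finite covering. Its monodromy group $G$ is a group of permutations of a fibre, so $G$ is finite.

The *normalization* $p\colon Y\to N$ of $f$ is the Fox completion [F] of the normal covering of $N\setminus A$ associated with the kernel of the monodromy. The space $Y$ is Hausdorff, $G$ acts on $Y$, and $p$ is the orbit map. See [BE], [A1], or the summary in [A2, §1]; in [AP] this map is written $\bar f\colon X_f\to N$.

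The *local monodromy* of $f$ at $y$ is the stabilizer $G_z$ of a point $z\in p^{-1}(y)$. It is well defined up to conjugacy.

We use only the following properties, which are part of the definition of this completion.

* **(N1)** Over $N\setminus A$, the map $p$ is a normal covering with deck group $G$.
* **(N2)** The components of the sets $p^{-1}V$, for $V\subset N$ open, form a basis of the topology of $Y$.
* **(N3)** The set $p^{-1}A$ is nowhere dense and does not locally separate $Y$. That is, $W\setminus p^{-1}A$ is nonempty and connected for every nonempty connected open set $W\subset Y$.

**Dimension.** We write $\dim A\le d$ if every finite open cover of $A$ has an open refinement in which each point lies in at most $d+1$ sets. The *local dimension* of $A$ at $y$ is at most $d$ if $\dim(A\cap V)\le d$ for some, hence every sufficiently small, neighbourhood $V$ of $y$. We use the definition in the following form.

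* **(D)** Let $A\subset\mathbb R^n$ satisfy $\dim A\le d$, let $K\subset A$ be compact, and let $\varepsilon>0$. Then $K$ is covered by finitely many open subsets of $\mathbb R^n$ of diameter less than $\varepsilon$, with each point of $K$ in at most $d+1$ of them.

To get (D), cover $K$ by finitely many open balls of diameter less than $\varepsilon$, add $A\setminus K$, and refine the resulting cover of $A$. Each member of the refinement that meets $K$ is the trace on $A$ of an open subset of one of the balls.

**Two textbook facts.**

* **(T1)** *Sard's theorem and the preimage theorem* [GP, Ch. 2 §1 and Ch. 3 §2]. Let $F\colon Q\to\mathbb R^n$ be a smooth map, where $Q$ is an orientable manifold with boundary. For almost every $v\in\mathbb R^n$, the set $F^{-1}(v)$ is an orientable submanifold of codimension $n$, with boundary $F^{-1}(v)\cap\partial Q$. In particular, $F(Q)$ has measure zero if $\dim Q<n$.
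* **(T2)** In a compact connected orientable surface with exactly one boundary circle, the boundary loop is a product of commutators in the fundamental group. Indeed, the surface is a closed surface of some genus $k\ge0$ with an open disc removed [H, Ch. 9], and its boundary reads $[\alpha_1,\beta_1]\cdots[\alpha_k,\beta_k]$.

## 3. Every loop bounds a surface

**Lemma.** *Let $n\ge3$, and let $A\subset\mathbb R^n$ be closed with $\dim A\le n-3$. Then $\pi_1(\mathbb R^n\setminus A)$ is perfect, for every base point.*

*Proof.* Let $\gamma$ be a loop in $\mathbb R^n\setminus A$. We show that it is a product of commutators. This property is invariant under conjugation, hence under free homotopy. So we may assume that $\gamma=u|_{\partial D}$, where $D$ is the closed unit disc in $\mathbb R^2$ and $u\colon D\to\mathbb R^n$ is smooth.

Choose $\varepsilon>0$ with $\operatorname{dist}(u(\partial D),A)>3\varepsilon$, and let $K$ be the compact set
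$$K=\{a\in A:\ \operatorname{dist}(a,u(D))\le2\varepsilon\}.$$

*Step 1: flatten $K$.* By (D), cover $K$ by open sets $U_1,\dots,U_m$ of diameter less than $\varepsilon$, with each point of $K$ in at most $n-2$ of them. Discard those that miss $K$, and pick $a_i\in U_i\cap K$. Let $\varphi_0,\varphi_1,\dots,\varphi_m$ be a smooth partition of unity on $\mathbb R^n$ subordinate to the cover $\mathbb R^n\setminus K,U_1,\dots,U_m$. Define
$$h(x)=\varphi_0(x)\,x+\sum_{i=1}^m\varphi_i(x)\,a_i .$$
If $i\ge1$ and $\varphi_i(x)\ne0$, then $|x-a_i|<\varepsilon$. Therefore
$$|h(x)-x|<\varepsilon\ \text{ for all }x,\qquad h(x)=x\ \text{ if }\operatorname{dist}(x,A)>\varepsilon. \tag{1}$$
For $x\in K$, the point $h(x)$ is a convex combination of at most $n-2$ of the $a_i$. So $h(K)$ lies in a finite union of affine subspaces $L$ of dimension at most $n-3$.

*Step 2: pull back the disc.* Define
$$F\colon D\times\mathbb R^n\to\mathbb R^n,\qquad F(s,x)=h(x)-u(s).$$
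The set $F(D\times K)$ is covered by the images of the finitely many manifolds $D\times L$ under $(s,l)\mapsto l-u(s)$. These manifolds have dimension at most $n-1$, so $F(D\times K)$ has measure zero. By (T1) there is a vector $v\notin F(D\times K)$ with $|v|<\varepsilon$ such that
$$\Sigma=F^{-1}(v)=\{(s,x):\ h(x)=u(s)+v\}$$
is an orientable surface with boundary $\Sigma\cap(\partial D\times\mathbb R^n)$. By (1),
$$|x-u(s)|<2\varepsilon\qquad\text{for all }(s,x)\in\Sigma. \tag{2}$$
This has three consequences.

* The closed set $\Sigma$ is bounded, hence compact.
* The projection $(s,x)\mapsto x$ maps $\Sigma$ into $\mathbb R^n\setminus A$. Indeed, if $(s,x)\in\Sigma$ and $x\in A$, then $x\in K$ by (2), contrary to $v\notin F(D\times K)$.
* The boundary of $\Sigma$ is the single circle $\{(s,\gamma(s)+v):s\in\partial D\}$. Indeed, for $s\in\partial D$, the map $h$ is the identity on the $2\varepsilon$-ball about $\gamma(s)$, by (1). So by (2), $(s,x)\in\Sigma$ if and only if $x=\gamma(s)+v$.

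Apply (T2) to the component of $\Sigma$ containing this circle, and project to $\mathbb R^n\setminus A$. It follows that $\gamma+v$ is a product of commutators there. Since $|v|<\varepsilon$, the homotopy $\gamma+tv$, $0\le t\le1$, avoids $A$. Hence $\gamma$ is a product of commutators too. ∎

## 4. Proof of the Theorem

Since $y\in A$, the hypothesis forces $n\ge3$. Fix $z\in p^{-1}(y)$. The orbit $Gz$ is finite. So by (N2) we can choose an open neighbourhood $V\cong\mathbb R^n$ of $y$ so small that $\dim(A\cap V)\le n-3$, and that the component $W$ of $p^{-1}V$ containing $z$ contains no other point of $Gz$. Since $G$ permutes the components of $p^{-1}V$,
$$gW=W\ \text{ for }g\in G_z,\qquad gW\cap W=\emptyset\ \text{ for }g\notin G_z. \tag{3}$$

By (N3) and (N1), the set $W'=W\setminus p^{-1}A$ is a nonempty connected manifold, so it is path connected. Fix $w\in W'$. By (N1), path lifting defines a homomorphism
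$$\rho\colon\pi_1(V\setminus A,\,p(w))\to G,$$
where the lift of a loop $\gamma$ starting at $w$ ends at $\rho(\gamma)w$.

This lift stays in $W$, so $\rho(\gamma)\in G_z$ by (3). Conversely, if $g\in G_z$, then $gw\in W'$, and a path in $W'$ from $w$ to $gw$ projects to a loop $\gamma$ with $\rho(\gamma)=g$.

Thus the finite group $G_z$ is a quotient of $\pi_1(V\setminus A,p(w))$, which is perfect by the Lemma. Hence $G_z$ is perfect. ∎

**Remark.** The proof also works if $N$ is allowed to have boundary and $y\in\partial N$. Take $V$ to be a half-space. A small translation pushes any loop of $V\setminus A$ into the open half-space, which is homeomorphic to $\mathbb R^n$, and the Lemma applies there.

## 5. A by-product: local multiplicity at most five

Nothing in this section is needed for the Theorem. The *local multiplicity* of $f$ at $x$ is
$$i(x,f)=\min_U\ \max_{y'\in N}\ \#\big(U\cap f^{-1}(y')\big),$$
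where $U$ ranges over the neighbourhoods of $x$.

**Corollary.** *Let $f\colon X\to N$ be a proper branched cover between $n$-manifolds without boundary. If $x\in B_f$ and $i(x,f)\le5$, then $fB_f$ has local dimension $n-2$ at $f(x)$.*

We use three further classical results.

* The normalization factors as $p=f\circ q$, where $q\colon Y\to X$ is the orbit map of a subgroup $H\le G$ [BE], [A1].
* A continuous map with finite fibres from a compact metric space onto a metric space does not lower dimension [HW, Theorem VI 7].
* The Chernavskii–Väisälä theorem gives $\dim fB_f\le n-2$ [V].

*Proof.* By the last of these, it suffices to rule out local dimension at most $n-3$ at $y=f(x)$. Suppose it occurs, and fix $z\in q^{-1}(x)$. By the Theorem, $G_z$ is perfect.

*The group $H_z=H\cap G_z$ is also perfect.* Properties (N1)–(N3) hold with $(q,X,H,f^{-1}A)$ in place of $(p,N,G,A)$, because $q$ is the orbit map of $H$ and $q^{-1}f^{-1}=p^{-1}$. For a small compact neighbourhood $C$ of $x$, we have
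$$\dim(C\cap f^{-1}A)\le\dim(fC\cap A)\le n-3.$$
Since $X$ is a manifold, the argument of Section 4 applies word for word to $q$.

*The index $d=[G_z:H_z]$ equals $i(x,f)$.* As $V$ shrinks, the sets $W$ of Section 4 form a neighbourhood basis at $z$. So the sets $qW$ form one at $x$. For $w\in W$, the fibre of $f|_{qW}$ through $q(w)$ is $q(G_zw)$, by (3). This fibre has at most $d$ points. It has exactly $d$ points when $w\in W'$, since $G$ acts freely off $p^{-1}A$. Hence $i(x,f)=d$. Moreover $d\ge2$, because an open map that is injective near $x$ is a local homeomorphism at $x$.

The action of $G_z$ on $G_z/H_z$ therefore gives a nontrivial perfect subgroup of $S_d$ with perfect point stabilizers. For $d\le4$ this is impossible, since $S_d$ is solvable. For $d=5$ the subgroup must be the alternating group $A_5$, whose point stabilizer $A_4$ is not perfect. Hence $d\ge6$, a contradiction. ∎

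## References

[A1] M. Aaltonen, *Monodromy representations of completed coverings*, Rev. Mat. Iberoam. 32 (2016), 533–570.

[A2] M. Aaltonen, *Non-manifold monodromy spaces of branched coverings between manifolds*, Pacific J. Math. 319 (2022), no. 1; arXiv:1612.00665.

[AP] M. Aaltonen and P. Pankka, *Local monodromy of branched covers and dimension of the branch set*, Ann. Acad. Sci. Fenn. Math. 42 (2017), 487–496. Theorem numbers and the description of the proof follow arXiv:1509.06617.

[Al] P. Alexandroff, *Dimensionstheorie. Ein Beitrag zur Geometrie der abgeschlossenen Mengen*, Math. Ann. 106 (1932), 161–238.

[BE] I. Berstein and A. L. Edmonds, *The degree and branch set of a branched covering*, Invent. Math. 45 (1978), 213–220.

[F] R. H. Fox, *Covering spaces with singularities*, in: Algebraic Geometry and Topology, A Symposium in Honor of S. Lefschetz, Princeton University Press, 1957, 243–257.

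[GP] V. Guillemin and A. Pollack, *Differential Topology*, Prentice-Hall, 1974.

[H] M. W. Hirsch, *Differential Topology*, Graduate Texts in Mathematics 33, Springer, 1976.

[HW] W. Hurewicz and H. Wallman, *Dimension Theory*, Princeton University Press, 1941.

[V] J. Väisälä, *Discrete open mappings on manifolds*, Ann. Acad. Sci. Fenn. Ser. A I 392 (1966).

[Z] D. Zhong, *Compact branch sets and injectivity of proper branched coverings*, arXiv:2611.11844 (2026).
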